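\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\relint}{relint}

\title[Brunn--Minkowski for convex-like submanifolds]{A Brunn--Minkowski inequality for convex-like submanifolds in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Ma and Zhang proved that the volume of convex-like submanifolds of Minkowski space $\R^{n,1}$ is monotone under nesting. We strengthen this to a sharp Brunn--Minkowski inequality, valid in every $\R^{n,k}$ and with no smoothness assumption: if $\Gamma_1+\dots+\Gamma_r$ nests in $\Gamma$, then $V(\Gamma)^{1/(n-1)}\ge\sum_i V(\Gamma_i)^{1/(n-1)}$. The proof shows that the boundary of each smooth, positively curved convex body in $\R^{n,k}$ carries a canonical maximal spacelike sphere, whose volume plays the role of surface area.
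\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $k\ge1$ and $m=n-1$. Let $E=\R^{n,k}$ be $\R^n\times\R^k$ with the quadratic form $q(x,t)=|x|^2-|t|^2$ and the associated bilinear form $\ip{\cdot}{\cdot}$. We write $|\cdot|$ for the Euclidean norm, $P$ for the projection onto $\R^n=\R^n\times\{0\}$, and $\Sph^m$ for the unit sphere of $\R^n$. A set is \emph{acausal} if $q(x-y)>0$ for any two distinct points $x,y$ of it. Put
\[
\cC=\{\xi\in E:q(\xi)\ge0\},\qquad h_L(\xi)=\max_{p\in L}\ip p\xi\quad(L\text{ compact}).
\]

Call a $k$-dimensional subspace $N$ \emph{causal} if $q\le0$ on $N$, and let $\pi_N:E\to E/N$ be the projection. Following \cite{HMZ}, a compact set $\Gamma$ is a \emph{convex-like submanifold} if every such $\pi_N$ maps it homeomorphically onto the boundary of a convex body. A compact set $L$ \emph{nests in} $\Gamma$ if $\pi_NL\subset\conv\pi_N\Gamma$ for every causal $N$. A convex-like submanifold is acausal, so it is a $1$-Lipschitz graph over a convex hypersurface of $\R^n$. Its volume $V(\Gamma)$ is the integral of $\sqrt{\det\ip{\partial_iX}{\partial_jX}}$ in Lipschitz parametrizations $X$.

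\subsection*{Previous results}
The main theorem of Hu, Ma and Zhang \cite{HMZ} says that, for $k=1$, if $\Gamma_1$ and $\Gamma$ are convex-like and $\Gamma_1$ nests in $\Gamma$, then $V(\Gamma_1)\le V(\Gamma)$. They announce the same inequality for $k\ge2$, with the proof deferred to a separate paper. In Euclidean space, monotonicity of surface area is refined by the Brunn--Minkowski inequality for surface area, a consequence of the Alexandrov--Fenchel inequalities \cite[\S7.4]{Sch}. I know of no earlier analogue for convex-like submanifolds, even for $k=1$. The closest sharp result is the Gibbons--Penrose inequality, recently proved by Wan and Wang \cite{WW}. It bounds a mean curvature integral of a smooth null-convex submanifold of $\R^{n,1}$ by its value on a round sphere of the same volume.

\subsection*{New results}

\begin{theorem}\label{main}
Let $\Gamma_1,\dots,\Gamma_r,\Gamma$ be convex-like submanifolds of $\R^{n,k}$. If the Minkowski sum $\Gamma_1+\dots+\Gamma_r$ nests in $\Gamma$, then
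\begin{equation}\label{BM}
V(\Gamma)^{1/m}\ \ge\ V(\Gamma_1)^{1/m}+\dots+V(\Gamma_r)^{1/m}.
\end{equation}
Equality holds if $\Gamma_i=a_i\Gamma+b_i$ with $a_i>0$, $\sum a_i=1$ and $\sum b_i=0$.
\end{theorem}

The case $r=k=1$ is the theorem of \cite{HMZ}, and the case $r=1$ is the extension announced there. Taking $\Gamma_2$ to be a round sphere makes their theorem quantitative. If $\Gamma_1$ nests in $\Gamma$, then
\[
\Big(\frac{V(\Gamma)}{V(\Sph^m)}\Big)^{1/m}-\Big(\frac{V(\Gamma_1)}{V(\Sph^m)}\Big)^{1/m}\ \ge\ \min_{\xi\in\cC,\ |P\xi|=1}\big(h_\Gamma(\xi)-h_{\Gamma_1}(\xi)\big)\ \ge\ 0,
\]
and the first inequality is an equality for concentric spheres in $\R^n$.

Theorem \ref{main} comes from a notion of surface area for arbitrary convex sets in $E$. An \emph{ovaloid} is a convex body $K\subset E$ whose boundary is smooth with positive Euclidean principal curvatures. Let $M_K\subset\partial K$ be the open set where the normal is spacelike; it has signature $(m,k)$. An \emph{equator} of $K$ is a smooth, closed, connected, spacelike, acausal $m$-dimensional submanifold of $M_K$ with zero mean curvature in $M_K$.

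\begin{theorem}\label{area}
Every ovaloid $K$ has exactly one equator $\Sigma_K$. For nonempty compact convex $K\subset E$ put $\cA(K)=\inf\{V(\Sigma_L):L\supset K\text{ an ovaloid}\}$. Then:
\begin{enumerate}
\item[(a)] $\cA(K)\le\cA(L)$ whenever $h_K\le h_L$ on $\cC$, and $\cA(K)=V(\Sigma_K)$ for ovaloids;
\item[(b)] $\cA(K+L)^{1/m}\ge\cA(K)^{1/m}+\cA(L)^{1/m}$;
\item[(c)] $\cA(\conv\Gamma)=V(\Gamma)$ for every convex-like $\Gamma$.
\end{enumerate}
\end{theorem}

The proof of (c) uses a comparison theorem in which neither submanifold need be convex-like. Let $\Sigma\subset E$ be a smooth, closed, connected, spacelike, acausal $m$-dimensional submanifold, with position vector $X$ and mean curvature vector $H=\Delta X$. Then $P\Sigma$ is an embedded hypersurface bounding a bounded open set $\Omega\subset\R^n$. Its outer unit normal $\eta$ is also a spacelike normal field of $\Sigma$. Call $\Sigma$ \emph{mean-convex} if $q(H)\ge0$ and $\ip H\eta\le0$. Its \emph{acausal interior} is
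\[
U(\Sigma)=\{p:\ Pp\in\Omega,\ q(p-x)>0\text{ for all }x\in\Sigma\}.
\]

\begin{theorem}\label{comp}
Let $\Sigma$ be mean-convex. Let $\Gamma_0$ be the graph of a $1$-Lipschitz map $f:\partial\Omega_0\to\R^k$, where $\Omega_0\subset\R^n$ is a convex body. If $\Gamma_0\subset U(\Sigma)$, then $V(\Gamma_0)\le V(\Sigma)$.
\end{theorem}

Finally, call a convex-like submanifold \emph{strongly convex} if it is smooth and spacelike and its second fundamental form satisfies $q(\II(v,v))>0$ for $v\ne0$. This is the spacelike-convexity of Andrews and Zhou \cite{AZ}.

\begin{theorem}\label{mink}
If $\Gamma$ is strongly convex and $\Gamma_1$ is convex-like, then
\begin{equation}\label{M}
\int_\Gamma h_{\Gamma_1}(-H)\ \ge\ m\,V(\Gamma)^{1-1/m}\,V(\Gamma_1)^{1/m}.
\end{equation}
Suppose that $n\ge3$ and all submanifolds involved are strongly convex. Then equality holds in \eqref{M} only if $\Gamma_1=a\Gamma+b$ with $a>0$, and equality holds in \eqref{BM} only in the case listed in Theorem \ref{main}.
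\end{theorem}

\subsection*{Sources of ideas}
The continuity method for maximal submanifolds of higher codimension, and the use of their nonnegative Ricci curvature, appear for flat ambient space in \cite{Li}. Solving a Poisson equation to control a second variation (Proposition \ref{concave}) is in the spirit of the $L^2$ proofs of Brunn--Minkowski inequalities in \cite{KM}. The proof of Theorem \ref{comp} adapts the intermediate-submanifold idea of \cite{HMZ}, replacing one null cap by a spacelike collar. Its Jacobian estimate is of the kind used in \cite{Li} and in the horizon area theorem \cite{CDGH}.

\section{Preliminaries}

The causal subspaces are the graphs $\{(\Lambda t,t)\}$ of linear maps $\Lambda:\R^k\to\R^n$ of norm at most $1$. Hence each vector with $q\le0$ lies in a causal subspace, and $\cC=\bigcup_N N^\perp$. Since $N^\perp$ is the dual space of $E/N$,
\begin{equation}\label{nest}
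L\text{ nests in }\Gamma\iff h_L\le h_\Gamma\text{ on }\cC .
\end{equation}
\emph{So Theorem \ref{main} follows from Theorem \ref{area}}, applied to $\sum_i\conv\Gamma_i$ and $\conv\Gamma$.

If $T$ is a spacelike $m$-plane, then $T^\perp$ has signature $(1,k)$. We use the following standard facts freely. The set $T^\perp\cap\cC$ consists of two opposite convex \emph{half-cones}. Two vectors in the same half-cone have nonnegative product, and the product is positive if one is spacelike and the other is nonzero. If $0\ne\xi\in T^\perp\cap\cC$, then $q\le0$ on $T^\perp\cap\xi^\perp$, and $q$ is negative definite there if $\xi$ is spacelike.

A vector $\xi$ is an \emph{outer normal} of a convex set $K$ at $p\in K$ if $\ip p\xi=h_K(\xi)$. We write $D$ for the ambient derivative, $\grad$ for the ambient gradient with respect to $\ip\cdot\cdot$, and $\nabla$ for intrinsic derivatives. On a spacelike submanifold, $e_1,\dots,e_m$ is a $q$-orthonormal tangent frame. Ovaloids are closed under Minkowski addition, and every compact convex set is a Hausdorff limit of ovaloids containing it in their interiors \cite[\S\S2.5, 3.4]{Sch}.

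\section{Equators}

Let $K$ be an ovaloid and let $\nu$ be the outer normal on $M=M_K$ with $q(\nu)=1$. The symmetric form $B(v,w)=\ip{D_v\nu}w$ is positive definite on $TM$. Along a spacelike $m$-dimensional submanifold $\Sigma\subset M$ we have an orthogonal splitting $E=T\Sigma\oplus\R\nu\oplus\cN$, where $\|\cdot\|^2:=-q$ is positive definite on $\cN$. Write $\II=-B\nu+A$, where $A$ takes values in $\cN$. On an equator $\tr A=0$, that is,
\[
H=-\theta\nu,\qquad\theta=\sum_iB(e_i,e_i)>0 .
\]
Suppose $K$ is a regular sublevel set of a function $F$. Then $\Delta(F\circ X)=0$ gives
\begin{equation}\label{H}
H=-\frac\sigma\phi\,G,\qquad\text{where }G=\grad F,\quad\phi=q(G),\quad\sigma=\sum_iD^2F(e_i,e_i).
\end{equation}

\subsection{Variation formulas}

\begin{lemma}\label{var}
Let $K_s$ be ovaloids with support functions $h+s\psi$. Let $X_s:\Sigma\to M_{K_s}$ be a smooth family of embeddings with volumes $V(s)$, such that $X_0$ is an equator. Put $Y=\partial_sX$, $S_{ij}=\ip{D_{e_i}Y}{e_j}$ and $Z=Y-\grad\psi(\nu)$. Then $Z\in TM$, and at $s=0$
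\begin{align}
V'&=\int_\Sigma\tr S=\int_\Sigma\psi(-H),\label{first}\\
V''&=\int_\Sigma\Big\{(\tr S)^2-\tr(S^2)-\sum_i\|(D_{e_i}Y)^{\cN}\|^2-\sum_i\big[B(e_i,e_i)B(Z,Z)-B(e_i,Z)^2\big]\Big\}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu$ denote the normal of $K_s$ at $X_s$. Then $X_s=\grad(h+s\psi)(\nu)$, because the gradient of the support function inverts the Gauss map. Differentiating in $s$ shows that $Z\in TM$, and that $\ip{\partial_s\nu}v=B(Z,v)$ for $v\in TM$. By Euler's identity, $\ip Y\nu=\psi(\nu)$ for all $s$. Differentiating this along $e_i$ and in $s$ gives
\begin{equation}\label{constraints}
\ip{D_{e_i}Y}\nu=-B(e_i,Z),\qquad\ip{\partial_sY}\nu=-B(Z,Z).
\end{equation}
The first two derivatives of the volume element, divided by the volume element, are $\tr S$ and
\[
(\tr S)^2-\tr(S^2)+\sum_iq\big((D_{e_i}Y)^\perp\big)+\operatorname{div}_\Sigma\partial_sY .
\]
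Now use \eqref{constraints} and the identity $\int\operatorname{div}_\Sigma W=\int\theta\ip\nu W$, valid for every ambient field $W$ along $\Sigma$.
\end{proof}

By the Cauchy--Schwarz inequality, each square bracket in \eqref{second} is nonnegative, and it vanishes only if $Z\in\R e_i$.

\subsection{Compactness}

\begin{proposition}\label{compact}
Let $K_0,K_1$ be ovaloids and $K_s=(1-s)K_0+sK_1$ for $0\le s\le1$. If $\Sigma_j$ is an equator of $K_{s_j}$ and $s_j\to s$, then a subsequence converges smoothly, with multiplicity one, to an equator of $K_s$.
\end{proposition}

\begin{proof}
After translations, $0$ is interior to all $K_s$. Let $\Sigma$ be an equator of one of these bodies and let $F$ be the square of its gauge function. The constants $c,C>0$ below depend only on $K_0$ and $K_1$. We have $D^2F\ge c$ away from $0$, and all derivatives of $F$ are bounded near the boundary of the body. Put
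\[
\rho=\sum_i|e_i|^2=|\nabla X|^2,
\]
so that $c\rho\le\sigma\le C\rho$.

\emph{Step 1: the normal is uniformly spacelike.} Since $d\phi(v)=2D^2F(G,v)$, formula \eqref{H} gives
\[
\Delta\phi=\sum_iD^2\phi(e_i,e_i)-\frac{2\sigma}\phi D^2F(G,G)\le\Big(C-\frac c\phi\Big)\rho .
\]
Evaluating at a minimum of $\phi|_\Sigma$ shows that $\phi\ge c$ on $\Sigma$. So $\nu$ is bounded. Uniform convexity of $F$ gives $\ip{G(x)}{x-y}\ge c|x-y|^2$ for $x,y\in\Sigma$. Therefore
\begin{equation}\label{Hbounds}
|H|\le C\rho,\qquad\ip{H(x)}{x-y}\le-c\rho(x)|x-y|^2\quad(x,y\in\Sigma).
\end{equation}

\emph{Step 2: the tangent planes are uniformly spacelike.} By the Gauss equation and Cauchy--Schwarz,
\[
\mathrm{Ric}(v,v)=\sum_i\big[B(e_i,e_i)B(v,v)-B(e_i,v)^2\big]+\sum_i\|A(e_i,v)\|^2\ge0 .
\]
On a closed manifold with $\mathrm{Ric}\ge0$ the heat semigroup satisfies
\begin{equation}\label{heat}
2\tau\,|\nabla e^{\tau\Delta}u|^2\le e^{\tau\Delta}(u^2)-(e^{\tau\Delta}u)^2
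\end{equation}
for all smooth $u$ and all $\tau>0$ \cite[Theorem 4.7.2]{BGL}.

Fix $y\in\Sigma$. By \eqref{Hbounds},
\begin{gather*}
\Delta\tfrac12q(X-y)=m+\ip H{X-y}\le m-c\rho|X-y|^2,\\
\Delta|X-y|^4\le12\rho|X-y|^2+4|H||X-y|^3\le C\rho|X-y|^2 .
\end{gather*}
So for a small uniform $a>0$ the function $f=\frac12q(X-y)+a|X-y|^4$ satisfies $\Delta f\le m$. Also $f(y)=0$, and $f\ge a|X-y|^4$ because $\Sigma$ is acausal. Hence $e^{\tau\Delta}(|X-y|^4)(y)\le m\tau/a$, and so $e^{\tau\Delta}(|X-y|^2)(y)\le C\tau^{1/2}$.

Apply \eqref{heat} to the coordinates of $X-y$ and of $H$. With $\omega=\max_\Sigma\sqrt\rho$, we get
\[
|\nabla e^{\tau\Delta}X|(y)\le C\tau^{-1/4},\qquad|\nabla e^{\tau\Delta}H|\le C\tau^{-1/2}\omega^2 .
\]
Since $X=e^{\tau\Delta}X-\int_0^\tau e^{t\Delta}H\,dt$ and $y$ is arbitrary,
\[
\omega\le C_0\tau^{-1/4}+C_0\tau^{1/2}\omega^2\qquad\text{for all }\tau>0,
\]
with a uniform constant $C_0$. The choice $\tau^{1/2}=1/(2C_0\omega)$ gives $\omega\le8C_0^3$.

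\emph{Step 3: curvature bounds.} By Steps 1 and 2, the spaces $T_x\Sigma\oplus\R\nu$ lie in a compact set of spacelike $n$-planes. So all orthonormal frames adapted to $T\Sigma\oplus\R\nu\oplus\cN$ are uniformly bounded. In such frames the curvature tensor $R$ of $M$ and its covariant derivative $\nabla^MR$ have bounded components. Let $A^1,\dots,A^k$ be the component matrices of $A$. Since $\tr A=0$ and $\cN$ is negative definite, Simons' identity reads
\[
\tfrac12\Delta\|A\|^2=\|\nabla A\|^2+\sum_{\alpha,\beta}\Big(\big(\tr A^\alpha A^\beta\big)^2+\big|[A^\alpha,A^\beta]\big|^2\Big)+R*A*A+\nabla^MR*A ,
\]
where $*$ denotes contractions with universal coefficients. This is the identity of \cite{Sim}, with the sign of the quartic terms reversed by the sign of the normal metric, as in \cite{Ish}. The right side is at least $\|A\|^4/k-C\|A\|^2-C\|A\|$. Evaluating at a maximum gives $\|A\|\le C$. Thus $\II$ is bounded.

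Consequently each $x\in\Sigma$ has a neighbourhood $\Sigma^x$ in $\Sigma$ which is the graph of a map $u$ from a ball of uniform radius in $T_x\Sigma$ to $(T_x\Sigma)^\perp$, with a uniform $C^2$ bound. The equation $H=-\theta\nu$ takes the uniformly elliptic form $g^{ij}(Du)\partial_{ij}u=b(\cdot,u,Du)$ with $b$ smooth. Schauder estimates, applied to each component, bound all derivatives of $u$ on a smaller ball.

\emph{Step 4: there is only one sheet.} Let $y\in\Sigma$ with $|y-x|<r$, where $r$ is small. Let $y'\in\Sigma^x$ have the same orthogonal projection to $T_x\Sigma$ as $y$. Then $w=y-y'$ lies in $\R\nu(x)\oplus\cN_x$. Since $F(y)=F(y')$ and both points are within $Cr$ of $x$, we have $|\ip w{\nu(x)}|\le Cr|w|$. For a uniform small $r$ this forces $q(w)\le0$, so $w=0$ by acausality. Thus $\Sigma$ is a single graph in a ball of uniform radius about each of its points.

It follows that a subsequence of $\Sigma_j$ converges smoothly, with multiplicity one, to a closed connected embedded spacelike $\Sigma\subset M_{K_s}$. The limit satisfies $\tr A=0$ and \eqref{Hbounds}, and $q(x-y)\ge0$ for all $x,y\in\Sigma$.

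\emph{Step 5: the limit is acausal.} Suppose $w=x-y\ne0$ is null. Then $(x,y)$ minimizes $q(x-y)$ on $\Sigma\times\Sigma$, so $w$ is normal at both points. Let $\Pi$ be the orthogonal projection onto $T_y\Sigma$. For $v\in T_x\Sigma$, the vector $v-\Pi v$ lies in $(T_y\Sigma)^\perp\cap w^\perp$. Hence $q(\Pi v)\ge q(v)$. The singular value decomposition gives orthonormal bases $e_i$ of $T_x\Sigma$ and $e_i'$ of $T_y\Sigma$ with $\ip{e_i}{e_i'}\ge1$, that is, $q(e_i-e_i')\le0$. Summing the Hessian of $\frac12q(x-y)$ over the directions $(e_i,e_i')$ and using \eqref{Hbounds}, we get
\[
0\le\sum_iq(e_i-e_i')+\ip{H(x)}{x-y}+\ip{H(y)}{y-x}<0,
\]
a contradiction.
\end{proof}

\subsection{Existence, uniqueness and concavity}

\begin{proposition}\label{exist}
Every ovaloid $K$ has exactly one equator $\Sigma_K$. It varies smoothly along segments of ovaloids. It is a mean-convex sphere, and $P\nu/|P\nu|:\Sigma_K\to\Sph^m$ has degree $\pm1$.
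\end{proposition}

\begin{proof}
Apply Lemma \ref{var} with $\psi=0$ and $Y$ a nonzero section of $\cN$. Then $S$ is symmetric and trace-free and $Z=Y$, so $V''<0$. Thus the Jacobi operator of any equator, a self-adjoint elliptic operator on $\cN$, is an isomorphism $C^{2,\alpha}\to C^\alpha$.

Let $K_s$ be a segment of ovaloids. By the implicit function theorem, each equator of $K_{s_0}$ extends to a locally unique smooth family of submanifolds of zero mean curvature in $M_{K_s}$. These are equators, because being embedded, spacelike and acausal is a $C^1$-open condition on closed submanifolds. Together with Proposition \ref{compact}, this shows that the set of pairs $(s,\Sigma)$, with $\Sigma$ an equator of $K_s$, is a finite covering of $[0,1]$. So all ovaloids have the same number of equators.

For the Euclidean unit ball take $F=|x|^2+|t|^2$. By \eqref{H}, the time coordinates of an equator satisfy $\Delta t=(2\sigma/\phi)t$. Multiplying by $t$ and integrating gives $t=0$. So $\Sph^m$ is the only equator of the ball. This proves existence and uniqueness. The diffeomorphism type and the degree are constant along the segment from the ball to $K$.

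Finally, $H$ and $\eta$ are spacelike normals, so $\ip H\eta$ never vanishes. At a maximum of $|PX|$ we have $\eta=PX/|PX|$ and $0\ge\Delta\frac12|PX|^2\ge\ip H{PX}$. Hence $\ip H\eta<0$ everywhere.
\end{proof}

\begin{proposition}\label{concave}
Let $K_s$ be ovaloids with support functions $h+s\psi$, and let $V(s)=V(\Sigma_{K_s})$. Then $(V^{1/m})''\le0$. If $m\ge2$ and equality holds at some $s$, then $\grad\psi(\nu)=aX+b$ on $\Sigma_{K_s}$, where $a=V'/(mV)$ and $b\in E$ is constant.
\end{proposition}

\begin{proof}
We may work at $s=0$. Parametrize the equators smoothly. The normal part of $Y$ does not depend on the parametrization, while the tangential part can be prescribed freely. Since $V'=-\int\ip HY$, there is a function $u$ with $\Delta u=V'/V+\ip HY$. Choose the tangential part of $Y$ to be $\nabla u$. Then $S=\nabla^2u-\ip\II Y$ is symmetric and $\tr S=V'/V$. Hence $\tr(S^2)\ge(\tr S)^2/m$, and \eqref{second} gives
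\[
V''\le\Big(1-\frac1m\Big)\frac{V'^2}V .
\]
This is the asserted concavity.

Equality forces $S=aI$, and $(D_{e_i}Y)^{\cN}=0$ and $Z\in\R e_i$ for every $i$. If $m\ge2$ then $Z=0$. So $Y=\grad\psi(\nu)$, and $\ip{D_{e_i}Y}\nu=0$ by \eqref{constraints}. Thus $D_{e_i}Y=ae_i$, and $Y-aX$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}(a) and (b)]
By uniqueness, $V(\Sigma_K)$ is translation invariant and homogeneous of degree $m$ in $K$. For ovaloids $K,L$, consider the segment $(1-s)K+sL$. Since $-H\in\cC$, formula \eqref{first} gives $V(\Sigma_K)\le V(\Sigma_L)$ when $h_K\le h_L$ on $\cC$. In particular $\cA(K)=V(\Sigma_K)$. Proposition \ref{concave} and homogeneity give (b) for ovaloids.

Now let $K,L$ be compact convex sets with $h_K\le h_L$ on $\cC$, and let $K_j\supset K$ be ovaloids converging to $K$. Take any ovaloid $L'\supset L$ and dilate it by $1+\varepsilon$ about an interior point. For large $j$, the support function of the dilate dominates $h_{K_j}$ on $\cC$. Hence $\limsup\cA(K_j)\le(1+\varepsilon)^m\cA(L')$, and so
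\[
\cA(K)\le\liminf\cA(K_j)\le\limsup\cA(K_j)\le\cA(L).
\]
This proves (a). With $L=K$ it shows that $\cA(K_j)\to\cA(K)$, so (b) passes to the limit.
\end{proof}

Part (a) and homogeneity also give a continuity property for compact convex sets:
\begin{equation}\label{cont}
K_j\to K\ \text{ and }\ h_K>0\text{ on }\cC\setminus\{0\}\quad\Longrightarrow\quad\cA(K_j)\to\cA(K).
\end{equation}
Indeed, $(1-\varepsilon)h_K\le h_{K_j}\le(1+\varepsilon)h_K$ on $\cC$ for large $j$.

\section{Proof of Theorem \ref{comp}}

The set $U=U(\Sigma)$ is open and bounded. Replacing $f$ by $\lambda f$ and letting $\lambda\uparrow1$ at the end, we may assume that $f$ has Lipschitz constant less than $1$. Call a normal vector $\xi$ of $\Sigma$ \emph{inward} if $q(\xi)\ge0$ and $\ip\xi\eta\le0$. The inward normals at a point form a half-cone, which contains $H$.

Consider the compact set of triples $(y,p,x)\in\Gamma_0\times\overline U\times\Sigma$ such that
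\begin{itemize}
\item $p-y$ lies in $\R^n$ and is an outer normal (possibly zero) of $\Omega_0$ at $Py$;
\item $x$ minimizes $q(p-\cdot)$ on $\Sigma$, and $\xi=p-x$ is inward with $q(\xi)=0$.
\end{itemize}

\emph{Step 1: every $y\in\Gamma_0$ occurs in a triple.} Let $p'\in U$, let $x'$ minimize $q(p'-\cdot)$ on $\Sigma$, and put $\xi'=p'-x'$. This is a spacelike normal. For $z\in\Sigma$, the function $q(x'+s\xi'-z)-s^2q(\xi')$ is affine in $s$ and nonnegative at $s=0$ and $s=1$. So $q(x'+s\xi'-z)>0$ for $0<s\le1$. Hence $P(x'+s\xi')$ avoids $P\Sigma$ for these $s$, and therefore stays in $\Omega$. Thus $\xi'$ is inward.

Now follow a ray from $y$ in the direction of an outer normal of $\Omega_0$ at $Py$, up to a point $p\in\partial U$. We have $\min_\Sigma q(p-\cdot)=0$, since a positive minimum would give $Pp\notin\partial\Omega$ and hence $p\in U$. Letting $p'\to p$ and passing to a limit point $x$ of the $x'$ gives a triple.

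\emph{Step 2: $y$ and $p$ are Lipschitz functions of $x$.} Take two triples, and put $v=p-y$ and $v'=p'-y'$. Convexity of $\Omega_0$ gives $\ip{y-y'}{v-v'}\ge0$. Therefore
\begin{equation}\label{collar}
q(p-p')\ge q(y-y')+|v-v'|^2\ge c\big(|y-y'|^2+|p-p'|^2\big).
\end{equation}
Since $\Sigma$ is smooth and $\xi'=p'-x'$ is bounded, there is an inward normal $\xi''$ at $x$ with $q(\xi'')=0$ and $|\xi''-\xi'|\le C|x-x'|$. Then $\xi-\xi''=p-p'+z$ with $|z|\le C|x-x'|$. Also $q(\xi-\xi'')=-2\ip\xi{\xi''}\le0$. By \eqref{collar},
\[
0\ge c|p-p'|^2-2|p-p'||z|-|z|^2 .
\]
So $|p-p'|\le C|x-x'|$, and then $|y-y'|\le C|x-x'|$ by \eqref{collar}. Thus $y$, $p$ and $\xi$ are Lipschitz functions on the compact set $\Sigma'\subset\Sigma$ of points $x$ that occur in triples, and $y(\Sigma')=\Gamma_0$.

\emph{Step 3: the Jacobian.} Extend $y$ and $p$ to Lipschitz maps $\Sigma\to E$. Almost every $x\in\Sigma'$ is a density point of $\Sigma'$ at which both are differentiable. At such a point all derivatives are limits of difference quotients within $\Sigma'$.

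Define the symmetric operator $W$ on $T_x\Sigma$ by $\ip{Wv}w=\ip{\II(v,w)}\xi$. Since $\xi$ is normal along $\Sigma'$,
\[
dp(v)=(I-W)v+(d\xi(v))^\perp .
\]
The last term has $q\le0$. Indeed, it is orthogonal to $\xi(x)$, which settles the case $\xi(x)\ne0$. If $\xi(x)=0$, it is a limit of vectors with $q=0$. With \eqref{collar} we obtain
\[
0\le q(dy(v))\le q(dp(v))\le q\big((I-W)v\big).
\]
Because $x$ minimizes $q(p-\cdot)$, we have $I-W\ge0$. Also $\tr W=\ip H\xi\ge0$. The arithmetic--geometric mean inequality gives $\det(I-W)\le1$. By the area formula,
\[
V(\Gamma_0)\le\int_{\Sigma'}\sqrt{\det\ip{dy(e_i)}{dy(e_j)}}\le\int_{\Sigma'}\det(I-W)\le V(\Sigma).
\]
This proves Theorem \ref{comp}.\qed

\section{Proof of Theorem \ref{area}(c)}

Let $\Gamma$ be convex-like and $K=\conv\Gamma$. Translate so that $0\in\relint K$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $h_K>0$ on $\cC\setminus\{0\}$.
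\item[(ii)] $q(p-x)>0$ for all $p\in\relint K$ and $x\in\Gamma$.
\item[(iii)] Every point of $K$ with a spacelike outer normal lies on $\Gamma$.
\item[(iv)] If $\Gamma$ has tangent plane $T$ at $x$, then $q\ge0$ on $\R x+T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For causal $N$, the map $\pi_N$ sends $\relint K$ to the interior of $\pi_NK$, and sends $\Gamma$ onto its boundary. Choosing $N\subset\xi^\perp$ proves (i). If (ii) failed, choosing $N\ni p-x$ would give a contradiction.

For (iii), let $\xi$ be a spacelike outer normal at $p$, and choose a negative definite causal $N\subset\xi^\perp$. Then $\pi_Np$ is a boundary point, so $p-x\in N$ for some $x\in\Gamma$. But $q(p-x)\ge0$ by (ii) and continuity. Hence $p=x$.

For (iv), let $v\in T$ and apply (ii) to $(1-s)x$ and a point $x+sv+o(s)$ of $\Gamma$. Letting $s\downarrow0$ gives $q(x+v)\ge0$, and scaling and continuity finish the proof.
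\end{proof}

\subsection*{A reduction}
For $0<\lambda<1$ let $J_\lambda(x,t)=(x,\lambda t)$. The preimage of a causal subspace under $J_\lambda$ is causal, so $J_\lambda\Gamma$ is convex-like. As $\lambda\uparrow1$, we have $V(J_\lambda\Gamma)\to V(\Gamma)$ by dominated convergence and $\cA(J_\lambda K)\to\cA(K)$ by \eqref{cont}. So it suffices to treat $J_\lambda\Gamma$.

If $\xi$ is an outer normal of $J_\lambda K$ at $J_\lambda p$, then $J_\lambda\xi$ is an outer normal of $K$ at $p$. The open cone $O=\{\xi:q(J_\lambda\xi)>0\}$ contains $\cC\setminus\{0\}$. In view of (iii), after renaming $J_\lambda\Gamma$ as $\Gamma$ we may assume:
\begin{itemize}
\item[($*$)] $q(x-y)\ge c|x-y|^2$ on $\Gamma$ for some $c>0$, and every point of $K$ with an outer normal in $O$ lies on $\Gamma$.
\end{itemize}
Fix ovaloids $L_j\to K$ that contain $K$ in their interiors.

\subsection*{The inequality $\cA(K)\ge V(\Gamma)$}
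Let $\Sigma_j$ be the equator of $L_j$. Any limit of points $x_j\in\Sigma_j$ is a point of $K$ with an outer normal in $\cC\setminus\{0\}$, so it lies on $\Gamma$ by ($*$). Fix $0<a<1$. By (ii) and compactness, for large $j$,
\[
q(p-x)>0\qquad\text{for all }p\in aK,\ x\in\Sigma_j .
\]
In particular $q(X)>0$ on $\Sigma_j$. Also $q(\nu)=1$ and $\ip X\nu=h_{L_j}(\nu)>0$. So the segment from $X$ to $\nu$ consists of spacelike vectors, and $PX$ is homotopic to $P\nu$ in $\R^n\setminus\{0\}$. By the degree statement in Proposition \ref{exist}, $P\Sigma_j$ encloses $0$. The connected set $P(aK)$ contains $0$ and misses $P\Sigma_j$, so it is enclosed too. Thus $a\Gamma\subset U(\Sigma_j)$.

Theorem \ref{comp} now gives $a^mV(\Gamma)\le V(\Sigma_j)=\cA(L_j)$. Let $j\to\infty$ and then $a\uparrow1$.

\subsection*{The inequality $\cA(K)\le V(\Gamma)$}
We need a projection estimate.

\begin{lemma}\label{proj}
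Let $T$ be a spacelike $m$-plane, $\Pi$ the orthogonal projection onto $T$, and $Q\subset T^\perp$ a compact convex set of spacelike vectors. For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $W$ is a Borel subset of any equator and $\operatorname{dist}(\nu,Q)\le\delta$ on $W$, then $V(W)\le(1+\varepsilon)^{m/2}V(\Pi W)$.
\end{lemma}

\begin{proof}
Suppose that $|w|=1$, that $q(w)\ge0$, and that $w$ is orthogonal to a vector of $Q$. Then $w-\Pi w$ is timelike or zero. So $\Pi w\ne0$ and
\begin{equation}\label{expand}
0\le q(w)<(1+\varepsilon)\,q(\Pi w).
\end{equation}
By compactness there is $\delta>0$ such that \eqref{expand} holds for every nonzero $w\in\cC$ orthogonal to a vector within $\delta$ of $Q$.

This applies to tangent vectors at points of $W$. It also applies to chords $w=x-y$ of $W$: since $\ip w{\nu(x)}\ge0\ge\ip w{\nu(y)}$, such a chord is orthogonal to a convex combination of $\nu(x)$ and $\nu(y)$. So $\Pi$ is injective on $W$, with Jacobian at least $(1+\varepsilon)^{-m/2}$.
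\end{proof}

\emph{Step 1: uniformly convex approximants.} Fix a small $\kappa>0$. Let $\Phi:E\to\{|x|^2<1/\kappa\}$ be the inverse of the diffeomorphism $x\mapsto x/(1-\kappa|x|^2)$. Let $\gamma_j$ be the gauge function of $L_j$, and put
\[
F_j=\gamma_j+\kappa|x|^2,\qquad K_j=\{F_j\le1\}=\Phi(L_j),\qquad K'=\Phi(K),\qquad\Gamma'=\Phi(\Gamma).
\]
The $K_j$ are ovaloids that contain $K'$ and converge to it, so $K'$ is convex. As $\kappa\to0$, $\Phi$ tends to the identity in $C^1$ on bounded sets. Hence, for small $\kappa$, the chords of $\Gamma'$ are uniformly spacelike and $h_{K'}>0$ on $\cC\setminus\{0\}$. Moreover $V(\Gamma')\to V(\Gamma)$ and $\cA(K')\to\cA(K)$ as $\kappa\to0$. So it suffices to prove $\cA(K')\le V(\Gamma')$. Since $\Phi$ is radial, property (iv) holds for $\Gamma'$ too.

From now on $\Sigma_j$ is the equator of $K_j$, so that $V(\Sigma_j)\to\cA(K')$. Suppose all $L_j$ lie in the ball of radius $R$. On $\Sigma_j$ the vector $G=\grad F_j$ is spacelike, and
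\[
|G-\grad\gamma_j|\le2\kappa R,\qquad|\grad\gamma_j|\ge1/R .
\]
So for small $\kappa$ the direction of $\grad\gamma_j(x)$, $x\in\Sigma_j$, stays in a fixed compact subset of $O$. This vector is an outer normal of $L_j$ at $\Phi^{-1}(x)$. By ($*$), \emph{all limits of points $x_j\in\Sigma_j$ lie on $\Gamma'$.}

\emph{Step 2: an integral bound on the normal.} On $\Sigma_j$ we have $\ip GX=\gamma_j+2\kappa|X|^2\in[1,2]$. Since $\ip GX=h_{K_j}(G)\ge h_{K'}(G)\ge c|G|$, it follows that $|G|\le C$. Hence $|\nu|^2=|G|^2/\phi\le C/\phi$. Also $\sigma\ge2\kappa\sum|e_i|^2\ge2\kappa m$. By \eqref{H},
\[
mV(\Sigma_j)=-\int_{\Sigma_j}\ip HX=\int_{\Sigma_j}\frac\sigma\phi\ip GX\ge2\kappa m\int_{\Sigma_j}\frac1\phi .
\]
Therefore $\int_{\Sigma_j}|\nu|^2\le C_1$, with $C_1$ independent of $j$.

Fix $b>1$ and let $\Sigma_j^b=\{x\in\Sigma_j:|\nu|\le b\}$. Along a subsequence, the volume measures of $\Sigma_j^b$ converge weakly to a measure $\mu$ supported on $\Gamma'$. By Chebyshev's inequality,
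\begin{equation}\label{cheb}
\cA(K')\le\mu(E)+C_1/b^2 .
\end{equation}

\emph{Step 3: $\mu$ is at most the volume measure $V_{\Gamma'}$ of $\Gamma'$.} For each $\xi$ in the compact set $\{q(\xi)=1,\ |\xi|\le b\}$, apply Lemma \ref{proj} with $Q=\{\xi\}$, $\varepsilon=1$ and some $T\subset\xi^\perp$. Finitely many of the resulting $\delta$-balls cover this set. Splitting $\Sigma_j^b$ accordingly gives $\mu(\mathbb B(x,r))\le Cr^m$ for all Euclidean balls, with $C$ depending on $b$. As $V_{\Gamma'}$ is comparable to Hausdorff measure on $\Gamma'$, we get $\mu\ll V_{\Gamma'}$.

At almost every $x\in\Gamma'$, a bi-Lipschitz parametrization is differentiable, with spacelike tangent plane $T$, and $x$ is a Lebesgue point of the field of tangent planes. Fix such an $x$, and let $\Pi$ be the orthogonal projection onto $T$.

Let $Q_0$ be the compact set of outer normals $\xi$ of $K'$ at $x$ with $q(\xi)=1$ and $|\xi|\le b$. Since $\Gamma'\subset K'$, we have $Q_0\subset T^\perp$. By (iv), $x-\Pi x\in T^\perp\cap\cC$. For $\xi\in Q_0$ we have $\ip\xi{x-\Pi x}=h_{K'}(\xi)>0$. So $Q_0$ lies in a single half-cone, and $Q=\conv Q_0$ consists of spacelike vectors.

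If $x_j\in\Sigma_j^b$ tend to $x$, then all limits of $\nu(x_j)$ lie in $Q_0$. In particular, $\mu$ vanishes near $x$ if $Q_0$ is empty. Otherwise, given $\varepsilon>0$, Lemma \ref{proj} applies to $W=\Sigma_j^b\cap\mathbb B(x,r)$ for all small $r$ and large $j$. By Step 1, these sets eventually lie in any given neighbourhood of the compact set $\Gamma'_r=\Gamma'\cap\overline{\mathbb B}(x,r)$. Hence
\[
\mu(\mathbb B(x,r))\le(1+\varepsilon)^{m/2}V(\Pi\Gamma'_r)\le(1+\varepsilon)^{m/2}(1+o(1))\,V(\Gamma'_r)\qquad(r\to0).
\]
The last step uses the area formula and the Lebesgue point property: the Jacobian of $\Pi|_{\Gamma'}$ is a bounded continuous function of the tangent plane, equal to $1$ at $T$. By differentiation of measures, $d\mu/dV_{\Gamma'}\le1$ almost everywhere.

So \eqref{cheb} gives $\cA(K')\le V(\Gamma')+C_1/b^2$. Letting $b\to\infty$ completes the proof of Theorem \ref{area}, and hence of Theorem \ref{main}.\qed

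\section{Proof of Theorem \ref{mink}}

\emph{Support functions.} Let $\Gamma$ be strongly convex and $\xi\in\cC\setminus\{0\}$. At a critical point of $\ip\xi\cdot|_\Gamma$, the Hessian $\ip\xi\II$ is definite. For causal $N\subset\xi^\perp$, the map $\pi_N$ identifies the set of maximizers with a face of a convex body, which is connected. So the maximizer is unique and nondegenerate. Consequently $h_\Gamma$ is smooth near $\cC\setminus\{0\}$, and $\grad h_\Gamma$ takes values in $\Gamma$ there.

At $y\in\Gamma$, all the vectors $\II(v,v)$ lie in one half-cone. So $\xi=-H(y)$ is spacelike, and $y$ is a nondegenerate local maximum of $\ip\xi\cdot|_\Gamma$. It is the global maximum, because the smooth convex hypersurface $\pi_N\Gamma$ lies on one side of its tangent hyperplane. By compactness there is $c>0$ with
\[
\ip{H(y)}{x-y}\ge2c|x-y|^2\qquad(x,y\in\Gamma).
\]

\emph{$\Gamma$ is an equator.} Put
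\[
F(p)=\max_{y\in\Gamma}\big\{-\ip{H(y)}{p-y}+c|p-y|^2\big\}.
\]
Then $F-c|p|^2$ is convex. For $p\in\Gamma$ the maximum is attained only at $y=p$, and nondegenerately. So $F$ is smooth near $\Gamma$, with $F=0$ and $\grad F=-H$ on $\Gamma$. Let $\chi$ be a cutoff function, equal to $1$ near $\Gamma$ and compactly supported where $F$ is smooth. For a fine enough mollification $F_\delta$, the function $\widetilde F=\chi F+(1-\chi)F_\delta$ is smooth with $D^2\widetilde F\ge c$. Then $K=\{\widetilde F\le0\}$ is an ovaloid, and $\Gamma=\Sigma_K$.

\emph{The inequality.} Let $L\supset\Gamma_1$ be an ovaloid. By Theorem \ref{area}, for $s\ge0$,
\begin{equation}\label{lin}
\cA(K+sL)^{1/m}\ge V(\Gamma)^{1/m}+sV(\Gamma_1)^{1/m}.
\end{equation}
Differentiate at $s=0$ using \eqref{first}, and let $L\to\conv\Gamma_1$. This gives \eqref{M}.

\emph{Equality in \eqref{M}.} Let $m\ge2$, let $\Gamma_1$ be strongly convex, and suppose equality holds. Choose a positively $1$-homogeneous $\psi$, smooth on $E\setminus\{0\}$, that equals $h_{\Gamma_1}$ on $\cC$. For small $|s|$, the function $h_K+s\psi$ is the support function of an ovaloid $K_s$. By Theorem \ref{area}(a), $\cA(K_s)=\cA(K+s\conv\Gamma_1)$ for small $s\ge0$.

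Put $g(s)=\cA(K_s)^{1/m}$. Inequality \eqref{lin} also holds for $L=\conv\Gamma_1$, and equality in \eqref{M} says that $g'(0)=V(\Gamma_1)^{1/m}$. So $g(s)\ge g(0)+sg'(0)$ for small $s\ge0$. As $g$ is smooth and concave, $g''(0)=0$. Proposition \ref{concave} gives $aX+b=\grad h_{\Gamma_1}(\nu)\in\Gamma_1$ on $\Gamma$, with $a>0$. Both $a\Gamma+b$ and $\Gamma_1$ are closed connected $m$-manifolds, so they coincide.

\emph{Equality in \eqref{BM}.} By \eqref{nest} and \eqref{M},
\[
mV(\Gamma)=-\int_\Gamma\ip HX=\int_\Gamma h_\Gamma(-H)\ge\sum_i\int_\Gamma h_{\Gamma_i}(-H)\ge mV(\Gamma)^{1-1/m}\sum_iV(\Gamma_i)^{1/m}.
\]
So equality in \eqref{BM} forces equality in \eqref{M} for each $\Gamma_i$. Hence $\Gamma_i=a_i\Gamma+b_i$ with $\sum a_i=1$. Nesting then gives $\ip{\sum b_i}\xi\le0$ for all $\xi\in\cC$. Since $\cC=-\cC$ spans $E$, we get $\sum b_i=0$.\qed

\begin{remark}
The equality statement fails for general convex-like submanifolds, already for $r=1$. Let $\Gamma_1=\partial[-1,1]^n\subset\R^n$. Let $z$ be the centre of a facet, and let $\ell$ be a null vector with $P\ell=z$. Form $\Gamma$ by replacing this facet with the cone over its boundary with apex $z+\varepsilon\ell$, for a small $\varepsilon>0$. Each causal projection $(x,t)\mapsto x-\Lambda t$ sends the apex to a point near $z$, on or beyond the facet. So $\Gamma$ is convex-like and $\Gamma_1$ nests in $\Gamma$. Since $\ell$ is null and orthogonal to the facet, $V(\Gamma)=V(\Gamma_1)$, although $\Gamma\ne\Gamma_1$.
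\end{remark}

\end{document}
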